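# Infinite-Time Lyapunov Modes and Their Period for Two-Dimensional Systems with a Repeated Cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study perturbations of wave number $k$ of a chaotic hard-disk trajectory that is repeated periodically over the plane. We prove that, for a set of $k$ of density one at $k=0$, exactly three positive Lyapunov exponents are of order $k$, and that their covariant vectors span the transverse, longitudinal and momentum-proportional modes. The frequency of the modes is obtained without a kinetic approximation. For a dilute cell with many disks, their period lies asymptotically between $2$ and $4/\sqrt3$ sound periods.

## 1 Introduction

In hard-disk fluids, the Lyapunov exponents nearest to zero have Lyapunov vectors shaped like long waves [1]. Simulations distinguish a transverse T-mode, a longitudinal L-mode and a momentum-proportional P-mode. The exponents are proportional to the wave number $k$, and the L- and P-modes turn into each other periodically [2,3]. Theories of these modes have used random matrices [4], Bloch waves on periodic orbits [5] and kinetic equations [6,7]. The closest to this paper is that of de Wijn and van Beijeren [7], who derived a $3\times3$ quadratic eigenvalue problem from a generalized Enskog equation. It rests on a factorization assumption. At low density it gives the speed of the modes to 1%, but misses the longitudinal exponent by 30%.

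Taniguchi and Morriss compared the period $T_{Lya}$ of the modes with the period $T_{tcf}$ of the momentum autocorrelation function. They found numerically that
$$T_{Lya}\approx 2\,T_{tcf},\tag{1}$$
first in quasi-one-dimensional systems [8] and then in two fully two-dimensional systems [9], where the measured ratios are $1.89$ and $1.81$. We know of no proof that chaotic motion in two dimensions has such modes at all.

This paper gives a proof for a cell of $N$ disks repeated periodically in space, with perturbations whose wavelength is much longer than the cell. The dynamics is deterministic, and no closure or mixing rate is assumed. The result includes a formula for $T_{Lya}$, which shows where the factor in (1) comes from.

The main difficulty is the infinite-time limit. Lyapunov exponents are in general discontinuous functions of the tangent dynamics [10], because a rare event can turn a slow vector into a fast one. Averaging over times of order $1/k$ therefore gives only lower bounds on the small exponents. We obtain the matching upper bound on their sum by making $k$ complex and using subharmonicity, an idea due to Herman and to Craig and Simon [11]. The estimate needed for complex $k$ comes from a Cauchy–Schwarz inequality for exterior powers of the tangent map.

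## 2 A Square Cell with $N$ Disks

We take $N\ge2$ disks of unit mass and diameter in a periodic square of side $L$, with zero total momentum and energy $E=N$. We assume that $L\ge6$, that $N\le(L-3)^2$, and that the interior of the configuration space is connected. The last condition is the standing assumption of Refs. [12], and it holds for large $L$ at given $N$. Under it, Simányi proved that the flow modulo translations is ergodic and completely hyperbolic [12]. Thus only the six Lyapunov exponents due to the symmetries vanish. We write $\langle\cdot\rangle$ for the Liouville average, taking sums over collisions per unit time.

We repeat the cell over the plane and label the disks of the plane by Greek letters. A perturbation has wave number $k$ if a shift by one cell multiplies it by $e^{ikL}$ in the $x$-direction and by $1$ in the $y$-direction.

It is convenient to use a coordinate that is the same for two disks in contact. The gap between two disks is the distance of their centres minus one. Let $d_{\alpha\beta}$ be the minimum, over chains of disks from $\alpha$ to $\beta$, of the largest gap in the chain, with $d_{\alpha\alpha}=0$. Let $g_\alpha$ be the minimum of $1$ and of $d_{\alpha\beta}$ over the periodic images $\beta\neq\alpha$ of $\alpha$. Put
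$$X_\alpha=\frac{\sum_\beta (g_\alpha-d_{\alpha\beta})_+\,x_\beta}{\sum_\beta (g_\alpha-d_{\alpha\beta})_+},\qquad V_\alpha=\dot X_\alpha .$$
Disks in contact have the same weights, and hence the same $X$.

Let $N_\alpha$ be the number of disks of the cell joined to $\alpha$ by gaps below $1$, and let $\bar v_\alpha$ be their largest speed. The sums contain at most one image of each of these disks. Each weight changes at a rate of at most $4\bar v_\alpha$, and the denominator is at least $g_\alpha$. Therefore
$$|X_\alpha-x_\alpha|\le 2N,\qquad |V_\alpha|\le 9\,\bar v_\alpha N_\alpha^2/g_\alpha .\tag{2}$$
If $g_\alpha<\epsilon\le1$, then for each integer $l\le L/2$ a chain of $l+1$ distinct disks of the cell, with gaps below $\epsilon$, starts at $\alpha$. This has probability $O(\epsilon^l)$, and $l=3$ gives $\langle V_\alpha^2\rangle<\infty$. Since $g_\alpha$ is Lipschitz in time and $1/g_\alpha$ is integrable, $g_\alpha$ never vanishes on a typical trajectory.

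We write the perturbation as $(\delta q_\alpha,\delta v_\alpha)=e^{ikX_\alpha}(\psi_\alpha,\eta_\alpha)$. Then $\psi$ and $\eta$ are periodic, so they are vectors of $\mathbb C^n$ with $n=2N$. Consider a collision of disks $i,j$ with unit normal $\nu=q_i-q_j$ and impulse $J$. The tangent map [13] adds $\kappa^T\kappa\psi$ to $\eta$, where
$$\kappa\psi=J^{-1/2}(\psi_i-\psi_j)\wedge(v_i-v_j),$$
and then applies to $\psi$ and $\eta$ the reflection that acts on the velocities. The collision flux contains a factor $J$, so $\langle\sum\|\kappa\|^2\rangle<\infty$.

We work in the moving frame that undoes these reflections. There $\psi$ is continuous, $V=\mathrm{diag}(V_i)$ becomes a real symmetric matrix, and
$$\dot\psi=W\psi+\eta,\qquad \dot\eta=-W'^*\eta,\qquad \eta^+=\eta^-+\kappa^T\kappa\psi ,\tag{3}$$
with $W=-ikV$ and $W'=-i\bar kV$. Three orthonormal vectors are constant in this frame and are annihilated by every $\kappa$:
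$$e_T=N^{-1/2}(\hat y,\dots,\hat y),\quad e_L=N^{-1/2}(\hat x,\dots,\hat x),\quad e_P=(2N)^{-1/2}(v_1,\dots,v_N).$$
We denote their span by $\mathcal N$ and the orthogonal projection onto it by $\Pi$.

Define the energy of a continuous field $\phi(t)$ by
$$Q_W(\phi)=\int|\dot\phi-W\phi|^2dt+\sum|\kappa\phi|^2 .$$
If $W'=W$, a solution of (3) satisfies, on every time interval,
$$\int(\dot\phi-W\phi,\eta)\,dt+\sum(\kappa\phi,\kappa\psi)=\big[(\phi,\eta)\big].\tag{4}$$
It therefore minimizes $Q_W$ for given end values.

For real $k$, Eq. (4) with $\phi=\psi$ shows that $|\psi|^2$ is convex. As in Ref. [14], each $\xi$ then determines a unique solution $\psi(t)=M_k(t)\xi$ that is bounded for $t\le0$. It is the limit of the solutions with $\psi(-T)=0$ and $\psi(0)=\xi$. Its norm is nondecreasing in $t$, and $\eta=B_k\psi$ with $B_k\ge0$. The number $(\xi,B_k\xi)$ is its energy on $t\le0$, and is at most the energy of any exponentially decaying field ending at $\xi$. A linear trial field on $[-1,0]$ shows that $B_k$ is integrable.

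These solutions form an invariant Lagrangian subspace. It carries the exponents $0\le\lambda_1(k)\le\dots\le\lambda_n(k)$, numbered from the bottom, and the other exponents are their negatives. Let $S_p(k)$ be the sum of the $p$ largest exponents of (3). For real $k$ we have $S_n(k)=\langle\mathrm{tr}B_k\rangle$. By complete hyperbolicity, $M_0(t)$ is the identity on $\mathcal N$ and tends to zero on $\mathcal N^\perp$ as $t\to-\infty$. Hence
$$h:=S_n(0)=S_{n-3}(0).$$

Let $Z=PL^2/N$, where $P$ is the virial pressure, and put $\gamma=Z/\sqrt2$. In Section 3 we define constants $c_T>0$, $a>\gamma$ and $b\ge\gamma$. In the basis $e_T,e_L,e_P$ they give the long-wave equation
$$w''+2iAw'=Kw,\qquad A=\begin{pmatrix}0&0&0\\0&0&\gamma\\0&\gamma&0\end{pmatrix},\quad K=\mathrm{diag}(c_T^2,a^2,b^2).\tag{5}$$
Its solutions that are bounded for $\tau\le0$ are $w(\tau)=e^{\tau\Lambda}w(0)$, where $\Lambda$ has the eigenvalues $c_T$ and $c_L\pm iu$, with
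$$c_L=\sqrt{\tfrac14(a+b)^2-\gamma^2},\qquad u=\sqrt{\gamma^2-\tfrac14(a-b)^2}.\tag{6}$$
The real parts $c_1\le c_2\le c_3$ of these eigenvalues are positive, even if $u$ is imaginary.

**Theorem.**

(i) *For almost every trajectory and every $\tau<0$, $M_k(\tau/k)\to e^{\tau\Lambda}\Pi$ as $k\downarrow0$.*

(ii) *There is a set $\mathcal D$ with $|\mathcal D\cap[0,r]|/r\to1$ as $r\downarrow0$ such that, as $k\downarrow0$ in $\mathcal D$,*
$$\frac{\lambda_1+\lambda_2+\lambda_3}{k}\to c_T+2c_L,\qquad c_1-o(1)\le\frac{\lambda_1}k\le\frac{\lambda_3}k\le c_3+o(1),\qquad\frac{\lambda_4}{k}\to\infty .$$

(iii) *Let $E_k$ be the $\psi$-part of the covariant Oseledets subspace of $\lambda_1,\lambda_2,\lambda_3$. Then $E_k\to\mathcal N$ in probability as $k\downarrow0$ in $\mathcal D$.*

By (i), (iii) and (2), over times of order $1/k$ these covariant vectors have the form
$$\delta q_\alpha(t)\simeq N^{-1/2}e^{ikx_\alpha}\big[w_T(kt)\,\hat y+w_L(kt)\,\hat x+w_P(kt)\,v_\alpha/\sqrt2\big].$$
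The three terms are the T-, L- and P-modes. When $u>0$, the last two oscillate with the period
$$T_{Lya}=\frac{2\pi}{uk}\ \ge\ \frac{2\sqrt2\,\pi}{Zk}.\tag{7}$$

## 3 Coefficients of the Long-Wave Equation

We use the corrector construction of homogenization theory [15]. Consider stationary pairs $\sigma=(\sigma^0,\sigma^1)$, where $\sigma^0\in\mathbb R^n$ is a function of the phase point and $\sigma^1$ is a number attached to each collision. They form a Hilbert space with $\|\sigma\|^2=\langle|\sigma^0|^2\rangle+\langle\sum|\sigma^1|^2\rangle$. Let $\mathcal G$ be the closure of the pairs $(\dot\chi,\kappa\chi)$, where $\chi$ is a bounded stationary field, absolutely continuous in the moving frame, with $\langle|\dot\chi|^2\rangle<\infty$.

If $\sigma\perp\mathcal G$, then on almost every trajectory
$$\int(\sigma^0,\dot\phi)\,dt+\sum\sigma^1\kappa\phi=0\tag{8}$$
for all compactly supported $\phi$ of finite energy. To see this, take $\chi(t)=\int F(t-s)\zeta(s)\,ds$, with $F$ a test function and $\zeta$ any bounded stationary field, and use stationarity.

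For $e\in\mathcal N$, let $\sigma_e$ be the projection of $(Ve,0)$ onto $\mathcal G^\perp$. We define
$$(e',Ae)=\langle(e',Ve)\rangle,\qquad (e',Ke)=\langle(Ve',\sigma^0_e)\rangle .$$
Thus $K$ is the Gram matrix of the $\sigma_e$. The constant pairs $(e',0)$ lie in $\mathcal G^\perp$, so $\langle\Pi\sigma_e^0\rangle=Ae$ and
$$|Ae|^2\le(e,Ke)\le\langle|Ve|^2\rangle .\tag{9}$$

The reflection $y\to-y$ separates $e_T$ from $e_L$ and $e_P$. Time reversal changes the signs of $V$ and $e_P$. Both preserve the measure and $\mathcal G$. Hence $K$ is diagonal, $\langle\mathrm{tr}V\rangle=0$, and only the $LP$ entries of $A$ can be nonzero.

The bounded function $\sum_i(X_i-x_i)v_{ix}$ has derivative $\sum_i(V_i-v_{ix})v_{ix}$ between collisions, and jumps by $-J\nu_x^2$ at a collision. Its mean rate of change is zero, so
$$\Big\langle\sum_iV_iv_{ix}\Big\rangle=N+\Big\langle\sum J\nu_x^2\Big\rangle=NZ .\tag{10}$$
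This gives $A_{LP}=\gamma$, and (9) gives $a,b\ge\gamma$.

Next we show that $a>\gamma$ and $c_T>0$. Since $N\le(L-3)^2$, we can place $N-2$ almost motionless disks so that a horizontal band of width $3$ contains none of their centres. Let disks 1 and 2 collide nearly head-on in this band and separate with a relative velocity $v_{12}$ slightly inclined to the $x$-axis. They collide again after going round the cell.

On a small open set of such flights, let $\sigma^0$ equal $v_{12}^\perp$ on disk 1 and $-v_{12}^\perp$ on disk 2, and let it vanish elsewhere. The integral of $(\sigma^0,\dot\chi)$ over a flight is $[v_{12}^\perp\cdot(\chi_1-\chi_2)]$. This is a combination of the values of $\kappa\chi$ at the two collisions, with coefficients $\pm\sqrt J$. We choose $\sigma^1$ to cancel it, so that $\sigma\perp\mathcal G$.

This $\sigma$ is orthogonal to all the pairs $(e,0)$. However, $X_1-X_2$ changes by $\pm L$ during a flight, and both components of $v_{12}^\perp$ have fixed signs. So $\sigma$ is orthogonal to neither $(Ve_L,0)$ nor $(Ve_T,0)$. The first inequality in (9) is therefore strict for $e_L$ and $e_T$.

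Finally, substituting $w\propto e^{z\tau}$ in (5) gives $z^2=c_T^2$ or
$$0=(z^2-a^2)(z^2-b^2)+4\gamma^2z^2=(z^2-2c_Lz+ab)(z^2+2c_Lz+ab).$$
Three roots have positive real part, and they are those listed with (6). Every solution of (5) satisfies
$$\tfrac12(|w|^2)''=|w'+iAw|^2+(w,(K-A^2)w)\ge0 .$$
Hence a solution bounded for $\tau\le0$ is determined by $w(0)$, and $\Lambda$ is well defined.

## 4 Lyapunov Modes over Times of Order $1/k$

We first construct trial fields. Let $\xi_1,\dots,\xi_n$ be a measurable real orthonormal basis that begins with $e_T,e_L,e_P$. For $m>0$ put $\phi_j(t)=e^{mt}M_0(t)\xi_j$, $t\le0$. Equation (4), with the test field $e^{mt}\phi_j$, gives
$$Q_0(\phi_j)=(\xi_j,B_0\xi_j)+m^2\int|\phi_j|^2dt .\tag{11}$$
For $j>3$, the norm $|M_0(t)\xi_j|$ is at most $1$ and tends to zero. Since $\|V\|^2$ is stationary and integrable,
$$\Big\langle\int(1+\|V\|^2)|\phi_j|^2dt\Big\rangle=o(1/m)\qquad(j>3,\ m\to0).\tag{12}$$
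Because $\phi_j$ is real, $Q_{-ikV}(\phi_j)=Q_0(\phi_j)+k^2\int|V\phi_j|^2dt$ for real $k$. Taking $m=k$, we obtain
$$(\xi_j,B_k\xi_j)\le(\xi_j,B_0\xi_j)+k^2\int(1+\|V\|^2)|\phi_j|^2dt .\tag{13}$$
For $j\le3$, the right side divided by $k$ converges almost surely and in the mean, by the ergodic theorem.

Fix a typical trajectory and $j\le3$. Let $\psi=M_k\xi_j$, $p=\Pi\eta/k$ and $\tau=kt$. By (13),
$$\int|\eta/k|^2d\tau\le C,\qquad\sum|\kappa\psi|^2\le Ck ,\tag{14}$$
and by (3),
$$\frac{d\psi}{d\tau}=\eta/k-iV\psi,\qquad\frac{dp}{d\tau}=-i\Pi V\eta/k .\tag{15}$$
We have $|\psi|\le1$, and $p(0)$ is bounded by (13). The Cauchy–Schwarz inequality and the ergodic theorem for $\|V\|^2$ give equicontinuity. So, along a subsequence, $\psi$ and $p$ converge locally uniformly in $\tau$. We call the limits $w$ and $p_0$.

The limit $w$ lies in $\mathcal N$. Indeed, a nonzero constant vector of $\mathcal N^\perp$ cannot be annihilated by all past $\kappa$, since it would be a solution at $k=0$ that does not decay. Hence there are $T_0,\delta>0$ such that, with positive probability, a time window of length $T_0$ satisfies
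$$\sum\|\kappa\|^2\le1/\delta,\qquad\sum|\kappa\xi|^2\ge\delta|(1-\Pi)\xi|^2\quad\text{for all }\xi .$$
Every $\tau$-interval contains of order $1/k$ disjoint windows of this kind. If $w(\tau_0)\notin\mathcal N$, each such window near $\tau_0$ contributes a fixed amount to $\sum|\kappa\psi|^2$, which contradicts (14).

The first equation of (15) and the ergodic theorem now give
$$w'=p_0-iAw .\tag{16}$$
For the second equation, let $F(\tau)$ be a real test function supported in $\tau<0$. For a stationary pair $\sigma$ define
$$I(\sigma)=\int F(\sigma^0,\eta)\,dt+\sum F\sigma^1\kappa\psi .$$
By (14) and the ergodic theorem, $\limsup|I(\sigma)|\le C\|\sigma\|$. Equation (4) with $\phi=F\chi$ gives
$$I(\dot\chi,\kappa\chi)=-k\int(F'\chi+iFV\chi,\eta)\,dt=O(k).$$
Therefore $I\to0$ on any given element of $\mathcal G$. Equation (8) with $\phi=F\psi$ gives
$$I(\sigma_e)=\int(\sigma_e^0,\,iFV\psi-F'\psi)\,d\tau\ \longrightarrow\ \int\big[iF(e,Kw)-F'(e,Aw)\big]d\tau .$$
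Since $(Ve,0)-\sigma_e\in\mathcal G$, the weak limit of $\Pi V\eta/k$ is $iKw+Aw'$. Hence $p_0'=Kw-iAw'$, which together with (16) is (5).

The limit is bounded, so $w=e^{\tau\Lambda}\xi_j$ for every subsequence. This proves (i) on $\mathcal N$.

On bounded time intervals $M_k\to M_0$, because $B_k$ is bounded by (13) and the bounded solution at $k=0$ is unique. For $\xi\perp\mathcal N$ and any $T$, it follows that $\limsup|M_k(\tau/k)\xi|\le|M_0(-T)\xi|$. Letting $T\to\infty$ completes the proof of (i).

At $\tau=0$, Eq. (16) shows that $\Pi B_k\Pi/k\to\Lambda+iA$. By (13) this also holds in the mean. Adding the terms $j>3$ by means of (12) and (13), we find
$$S_n(k)\le h+(c_T+2c_L)k+o(k).\tag{17}$$

## 5 Lyapunov Exponents over Infinite Time

For real $k$ we have $\lambda_1+\lambda_2+\lambda_3=S_n-S_{n-3}$. In view of (17), we need a lower bound on $S_{n-3}(k)$. We derive it from an upper bound for complex $k$.

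Let $\mathsf T(W,W')$ be the propagator of (3) over $[0,T]$, and put $D(W)=\exp\int_0^T\mathrm{Re\,tr}\,W\,dt$. Let $\omega$ be a unit $n$-vector spanning the subspace $\eta=\psi$, and define
$$G(W)=D(W)\,\big|\wedge^n\mathsf T(W,W)\,\omega\big| .$$

**Lemma.** *There is a constant $C$, depending only on $n$, such that for all integrable $W,W'$ and every $p$,*
$$D(W')\,\|\wedge^p\mathsf T(W,W')\|\le C\sqrt{G(W)\,G(W')}.$$

*Proof.* We write states of two fermion species as matrices, as in Lieb's reflection positivity argument [16]. Let $\mathsf f_1,\dots,\mathsf f_n$ be the annihilation operators on the exterior algebra $\wedge\mathbb C^n$, and let $\mathsf P$ be the parity operator. On the operators $Y$ of $\wedge\mathbb C^n$, with the Hilbert–Schmidt norm, define
$$\mathsf a_jY=\mathsf P\mathsf f_jY,\qquad\mathsf b_jY=\mathsf PY\mathsf f_j .$$
These satisfy the canonical anticommutation relations for $2n$ modes on a space of dimension $4^n$. They therefore identify that space with $\wedge\mathbb C^{2n}$, with $\mathsf a$ belonging to $\psi$ and $\mathsf b$ to $\eta$. The identity $Y=1$ is annihilated by every $\mathsf a_j^*+\mathsf b_j^*$, so it is a multiple of $\omega$.

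The quadratic operators act as
$$\mathsf a_i^*\mathsf a_jY=\mathsf f_i^*\mathsf f_jY,\quad \mathsf a_i^*\mathsf b_jY=\mathsf f_i^*Y\mathsf f_j,\quad \mathsf b_i^*\mathsf a_jY=\mathsf f_jY\mathsf f_i^*,\quad \mathsf b_i^*\mathsf b_jY=Y\mathsf f_j\mathsf f_i^* .$$
Put $\hat W=\sum W_{ij}\mathsf f_i^*\mathsf f_j$ and $\mathsf f_\kappa=\sum\kappa_j\mathsf f_j$. After multiplication by $\exp\int\overline{\mathrm{tr}\,W'}\,dt$, the evolution induced by (3) on the exterior algebra is
$$\dot Y=\hat WY+Y\hat W'^*+\sum_j\mathsf f_j^*Y\mathsf f_j,\qquad Y^+=Y^-+\mathsf f_\kappa Y^-\mathsf f_\kappa^* .$$

Now apply these equations to $2\times2$ block operators, replacing both $\hat W$ and $\hat W'$ by $\mathrm{diag}(\hat W,\hat W')$. The Dyson series writes this evolution as a sum and integral of maps $Y\mapsto UYU^*$, so it preserves positivity. For $\|Y\|\le1$, the initial value
$$\begin{pmatrix}1&Y\\Y^*&1\end{pmatrix}$$
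is positive. Its diagonal blocks evolve by the systems $(W,W)$ and $(W',W')$, and reach norms of at most $CG(W)$ and $CG(W')$. Its upper right block evolves by the system $(W,W')$. In a positive block operator, the norm of an off-diagonal block is at most the geometric mean of the norms of the diagonal blocks. ∎

To estimate $G(W)$, take the matrix solution of (3) with $W'=W$ and $\psi(0)=\eta(0)=1$. By (4), $\psi(t)$ is invertible and $\eta=R\psi$. Here $(\xi,R(t)\xi)$ is the minimum of $|\phi(0)|^2+Q_W(\phi)$ over fields on $[0,t]$ ending at $\xi$. We have
$$G(W)\le D(W)\,|\det\psi(T)|\,e^{\mathrm{tr}R(T)},\qquad|\det\psi(T)|=D(W)\,e^{\int_0^T\mathrm{tr}R\,dt}.$$
For stationary $W$, the trial fields of Section 4 give $\langle\mathrm{tr}R(t)\rangle\le\sum_j\langle Q_W(\phi_j)\rangle+ne^{-2mt}$. Therefore
$$\limsup_{T\to\infty}\frac{\langle\log G(W)\rangle}{T}\le\sum_j\langle Q_W(\phi_j)\rangle+2\langle\mathrm{Re\,tr}\,W\rangle .\tag{18}$$

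Now let $k=k_1+ik_2$ with $|k|\le m$, and choose
$$W=-m-ikV,\qquad W'=m-i\bar kV .$$
The resulting system is the one for wave number $k$, multiplied by $e^{-mt}$. Recall that $\langle\mathrm{tr}V\rangle=0$. The Lemma with $p=n-3$, together with (18), gives
$$S_{n-3}(k)+3m\le\tfrac12\sum_j\big\langle Q_W(\phi_j)+Q_{W'}(\phi_j)\big\rangle .$$
The fields $\phi_j$ are real, and the real parts of $W$ and $W'$ are opposite. The cross terms therefore cancel:
$$\tfrac12(Q_W+Q_{W'})(\phi_j)=Q_0(\phi_j)+\int\big(|(m-k_2V)\phi_j|^2+k_1^2|V\phi_j|^2\big)dt .$$
For $j>3$, Eqs. (11) and (12) show that the mean is $\langle(\xi_j,B_0\xi_j)\rangle+o(m)$. For $j\le3$ it is exactly $m+|k|^2\langle|V\xi_j|^2\rangle/2m$, because $A$ has zero diagonal. The terms $3m$ cancel, leaving
$$S_{n-3}(k)\le h+C|k|^2/m+o(m).$$
Taking $m=|k|/\epsilon$ with $\epsilon$ arbitrarily small, we conclude that
$$S_{n-3}(k)\le h+o(|k|)\qquad(k\to0\text{ in }\mathbb C).\tag{19}$$

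The propagator is an entire function of $k$. Along $T=2^j$, the subharmonic functions $T^{-1}\langle\log\|\wedge^{n-3}\mathsf T\|\rangle$ decrease to $S_{n-3}$, which is therefore subharmonic. By (19) there is $\epsilon_r\to0$ such that
$$\Delta(k)=h+\epsilon_rr-S_{n-3}(k)$$
is nonnegative and superharmonic on $|k|<2r$. Moreover $\Delta(0)=\epsilon_rr$.

Every nonnegative superharmonic function on this disk satisfies
$$\frac1r\int_0^r\Delta(k)\,dk\le C\Delta(0)\tag{20}$$
with an absolute constant. By the Riesz decomposition [17], it suffices to check this for a nonnegative harmonic function and for the Green function with pole $\zeta$. Harnack's inequality covers the first case, and also the second when $|\zeta|>3r/2$. When $|\zeta|\le3r/2$, the left side is bounded and the value at $0$ is at least $\log(4/3)$.

Equations (17) and (20) give
$$\int_0^r\big(\lambda_1+\lambda_2+\lambda_3-(c_T+2c_L)k\big)_+\,dk=o(r^2).\tag{21}$$

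For the opposite bounds, subadditivity gives, for each $\tau<0$,
$$\frac{\lambda_1+\dots+\lambda_j}{k}\ge-\frac1{|\tau|}\big\langle\log\|\wedge^jM_k(\tau/k)\|\big\rangle .$$
The logarithm is nonpositive, so we may use (i) and Fatou's lemma, and then let $\tau\to-\infty$. With no restriction on $k\downarrow0$, this yields
$$\liminf\frac{\lambda_1+\dots+\lambda_j}{k}\ge c_1+\dots+c_j\quad(j\le3),\qquad\frac{\lambda_4}k\to\infty .\tag{22}$$
The last statement holds because $e^{\tau\Lambda}\Pi$ has rank three.

Since $c_1+c_2+c_3=c_T+2c_L$, Eqs. (21) and (22) show that $(\lambda_1+\lambda_2+\lambda_3)/k$ converges to this value in density at $k=0$. A diagonal argument gives a set $\mathcal D$ of density one along which it converges. Subtracting the case $j=2$ of (22) bounds $\lambda_3$, and (ii) follows.

For small $k\in\mathcal D$ we have $\lambda_3<\lambda_4$, so $E_k$ is three-dimensional. The restriction of $M_k(-1/k)$ to $E_k$ is a contraction. The mean of $-\log|\det|$ for this restriction is $(\lambda_1+\lambda_2+\lambda_3)/k$, which is bounded. Its smallest singular value is therefore bounded below in probability. By (i), its image approaches $\mathcal N$ in probability. This image is the space $E_k$ at time $-1/k$, so stationarity proves (iii).

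## 6 A Dilute System with Many Disks

We now show that the modes oscillate when the density $\rho=N/L^2$ is small. Let $\rho\to0$ and $N\to\infty$, at any relative rate, among the cells of Section 2.

Given the other disks, the position of one disk has probability density at most $(L^2-\pi N)^{-1}$. Counting labelled trees and chains gives, with an absolute constant,
$$\mathrm{Prob}(N_1>l)\le(C\rho)^l,\qquad\mathrm{Prob}(g_1<\epsilon)\le(C\rho\epsilon)^9\quad(L\ge18,\ \epsilon\le1).$$
We have $V_1=v_{1x}$ when $N_1=1$. The velocities are independent of the positions and have bounded moments. Hence, by (2),
$$\langle|V_1-v_{1x}|^4\rangle\le C\,\langle N_1^{18};\,N_1\ge2\rangle^{1/2}\langle g_1^{-8}\rangle^{1/2}\to0 .$$
The moments of $v_1$ tend to the Maxwellian ones. Equations (9) and (10) now give $Z\to1$ and
$$\gamma^2\le a^2\le\langle V_1^2\rangle\to1,\qquad\gamma^2\le b^2\le\tfrac12\langle V_1^2|v_1|^2\rangle\to2 .$$
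Thus $|a-b|\le1/\sqrt2+o(1)$, and (6) gives
$$\tfrac38-o(1)\le u^2\le\tfrac12+o(1).$$
The upper limits $a=1$, $b=\sqrt2$ reproduce the first approximation $c_L\pm iu=0.978\pm0.676\,i$ of Ref. [7].

The sound period is $T_s=2\pi/(c_sk)$, where the adiabatic sound speed satisfies $c_s^2=Z+\rho\,dZ/d\rho+Z^2$ and tends to $\sqrt2$. We obtain
$$2-o(1)\le\frac{T_{Lya}}{T_s}\le\frac4{\sqrt3}+o(1).\tag{23}$$
The ratio tends to $2$ precisely when $a-b\to0$.

Hydrodynamic theory attributes the finite-size oscillation of the momentum autocorrelation function to sound waves [18], so that $T_{tcf}=T_s$. We take this identification from the literature and do not prove it. With it, (6) and (7) replace (1) by
$$\frac{T_{Lya}}{T_{tcf}}=\frac{c_s}{\sqrt{\tfrac12Z^2-\tfrac14(a-b)^2}}\ \ge\ \frac{\sqrt2\,c_s}{Z}.$$
The virial expansion of the right side is $2+O(\rho^2)$, with no term linear in the density. The difference $a-b$ enters only at second order. This suggests why a ratio near $2$ is observed well away from the dilute limit.

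The two systems of Ref. [9] lie outside the theorem, but they allow a rough comparison. Ignoring wall effects, their mean free times $\tau_0$ give $Z=1+\sqrt\pi\,d/(2N\tau_0)\approx1.64$ and $7.57$, where $d$ is the disk diameter. With $k=\pi/(L_x-d)$, the right side of (7) is $63.5$ and $12.2$. The reported periods are $62.8$ and $12.8$.

## 7 Conclusion

For a repeated cell of hard disks in two dimensions, we have proved that the T-, L- and P-modes are the covariant vectors of three infinite-time Lyapunov exponents of order $k$. The sum of these exponents and the period of the modes are determined by the pressure and three constants. In a dilute system the period obeys (23), a quantitative form of the relation found in Ref. [9].

The result has several limits. The reference trajectory is periodic in space and $k\to0$ is taken at fixed $N$, so generic trajectories of a large box and hard walls are not covered. A box of finitely many cells allows only discrete values of $k$. Part (i) and the bounds (22) apply to these values, but we have not shown that they lie in $\mathcal D$. The three slopes are bounded individually, but only their sum is identified. Finally, the oscillation condition $|a-b|<2\gamma$ has been proved only at low density.
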